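\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\poly}{\mathsf{poly}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\msg}{\mathsf{msg}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\Guess}{\mathsf{Guess}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{algo}[lemma]{Algorithm}

\title{Block Edit Errors with Transpositions:\\ Simpler Document Exchange Protocols and Binary Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an $n$-bit string undergoes $k$ block insertions, block deletions and block transpositions, which insert or delete $t$ bits in all. Cheng, Jin, Li and Wu (ICALP 2019) gave an explicit deterministic document exchange protocol for these errors with sketch size $O((k\log n+t)\log^2\frac{n}{k\log n+t})$, and an explicit binary code with redundancy $O(k\log n\log\log\log n+t)$. Their proofs use approximate non-overlapping matchings, and partial parsing trees followed by a recursive second stage.

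We give short, self-contained proofs of both results. In our protocol no matching is computed: whenever two substrings of Bob's string collide under Alice's hash function, Bob erases both. In our code the message is recovered by a single set reconciliation. The simpler proofs also give better bounds, namely sketch size $O(k\log n\log\frac{n}{k\log n+t}+t)$ and redundancy $O(k\log n\log^*n+t)$.
\end{abstract}

\section{Introduction}

This paper concerns two closely related ways of repairing a string that an adversary has edited.
\begin{itemize}
\item \emph{Document exchange.} Alice has $x\in\{0,1\}^n$ and Bob has an edited version $y$. Without seeing $y$, Alice sends one message, the \emph{sketch}, from which Bob must compute $x$.
\item \emph{Error correcting codes.} Alice encodes an $n$-bit message, and Bob must decode it from an edited codeword. The \emph{redundancy} is the length of the codeword minus $n$.
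\end{itemize}
We call a solution \emph{explicit} if both parties run in deterministic polynomial time.

\paragraph{Document exchange.}
For $k$ single-bit insertions and deletions, Orlitsky \cite{Orl} obtained sketches of $O(k\log n)$ bits in time exponential in $k$. Irmak, Mihaylov and Suel \cite{IMS} gave an efficient randomized protocol with sketch size $O(k\log n\log\frac nk)$, which also tolerates block transpositions. For insertions and deletions alone, explicit protocols were found by Belazzougui \cite{Bel}, and then with sketch size $O(k\log^2\frac nk)$ by Cheng, Jin, Li and Wu \cite{CJLW18} and by Haeupler \cite{Hae}.

\paragraph{Error correcting codes.}
Schulman and Zuckerman \cite{SZ} constructed constant-rate codes for insertions, deletions and transpositions. For $k$ insertions and deletions, explicit redundancy $O(k\log n)$ was reached in \cite{CJLW18}. Recent works optimize the leading constant for several kinds of local edits \cite{NRBW,BHVW,GSY}, with algorithms that are polynomial when $k$ is fixed.

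\paragraph{Model of the adversary.}
We use the model of Cheng, Jin, Li and Wu \cite{CJLW19}. A \emph{$(k,t)$ block edit adversary} applies at most $k$ operations in sequence. Each one inserts a substring, deletes a substring, or moves a substring to another place (a \emph{transposition}). At most $t$ bits are inserted or deleted altogether, while moved substrings may have any length.

\paragraph{Related previous work on block transpositions.}
The closest work is \cite{CJLW19}. It shows that the optimal sketch size and redundancy in this model are $\Theta(k\log n+t)$. For $k\le\alpha n/\log n$ and $t\le\beta n$, with suitable constants $\alpha,\beta>0$, its three main theorems give an explicit protocol with sketch size $O((k\log n+t)\log^2\frac n{k\log n+t})$, an explicit code with that redundancy, and an explicit code with redundancy $O(k\log n\log\log\log n+t)$.

Later work has studied \emph{break-resilient} codes \cite{WSR,Wang}, where nothing is inserted or deleted and the receiver gets the codeword as an unordered collection of fragments. Abu-Sini and Heckel \cite{AH} add edit errors to that model. When there are insertions and deletions, their decoder tries every order of the fragments. We know of no later work that simplifies or improves the three theorems of \cite{CJLW19} in the full model.

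\subsection{Our results}

In the following theorems $n\ge2$, $k\ge1$ and $t\ge0$ are any integers with $k\log n+t\le n/2$.

\begin{theorem}\label{thm:de}
There is an explicit binary document exchange protocol against a $(k,t)$ block edit adversary with sketch size $O\big(k\log n\log\frac{n}{k\log n+t}+t\big)$.
\end{theorem}

\begin{theorem}\label{thm:code1}
There is an explicit binary code against a $(k,t)$ block edit adversary with message length $n$ and redundancy $O\big(k\log n\log\frac{n}{k\log n+t}+t\big)$.
\end{theorem}

\begin{theorem}\label{thm:code2}
There is an explicit binary code against a $(k,t)$ block edit adversary with message length $n$ and redundancy $O(k\log n\log^*n+t)$.
\end{theorem}

These imply the three theorems of \cite{CJLW19}, with $\alpha=\beta=1/4$. The first two save at least a factor $\log\frac{n}{k\log n+t}$, and the third replaces $\log\log\log n$ by $\log^*n$. Apart from basic facts about finite fields, the proofs cite only Reed--Solomon decoding and Chebyshev's bound on the primes.

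\subsection{Overview of our techniques}

\paragraph{Document exchange.}
We keep the outline of \cite{IMS}. Bob learns the hash values of the blocks of $x$ and looks for these blocks in $y$. If he finds most of them, a short syndrome gives him the hash values of blocks half as long. As in \cite{CJLW19}, Alice chooses a hash function with no collisions among the substrings of $x$. Ours is the fingerprint of Karp and Rabin \cite{KR}.

The difficulty is that a single edit creates many new substrings in $y$, and each of them may imitate a different block of $x$. To limit the damage, \cite{CJLW19} seeks a large matching between blocks of $x$ and non-overlapping substrings of $y$. That matching is only approximated, so bounded overlaps must be allowed, matches must be carried from level to level, and errors accumulate.

Our observation is that Bob can remove the ambiguity before he looks at any block of $x$. If two substrings of $y$ collide, one of them was created by the adversary. Bob does not know which, so he erases both, as in the textbook greedy algorithm for vertex cover. Each round uses up a new part of the adversary's work, so there are few rounds. What remains of $y$ has no collisions and still contains most blocks of $x$. This is Lemma~\ref{lem:guess}, the main new step.

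\paragraph{Error correcting codes.}
Following \cite{CJLW18,CJLW19}, we mask the message so that its substrings of length $B=\Theta(\log n)$ are distinct. A local rule then selects positions, called anchors, at distance $\Theta(B)$ from one another. Alice sends a syndrome of the set of $O(B)$-bit substrings that start at anchors, and Bob glues these substrings together along their overlaps. Since the substrings are short enough to be reconciled whole, neither the partial parsing trees nor the second stage of \cite{CJLW19} is needed. Finally, the sketch is appended to the message in numbered packets, which takes the place of the code of \cite{SZ}.

The tools in this part are known, and our contribution is the way they are combined. The anchor rule is a form of locally consistent parsing \cite{SV,MSU,CM}, which \cite{CJLW19} also uses. It applies the coin tossing of Cole and Vishkin \cite{CV} at doubling distances, much as in \cite{KMW,BGP}. Set reconciliation goes back to \cite{MTZ}, and it was applied to overlapping substrings in \cite{ACT}. The mask is a shift register sequence, in the spirit of \cite{AGHP}. Markers protect the redundant bits in \cite{CJLW19,WSR,AH} as well, and \cite{AH} combines them with a Reed--Solomon code as we do.

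\subsection{Discussion and open problems}

It remains open to reach $O(k\log n+t)$ explicitly for all $k$ and $t$, in either problem. We have made no attempt to optimize running times, and the exponent in Section~\ref{sec:distinct} is large.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains the counting lemma on which all the proofs rest. Section~\ref{sec:de} proves Theorem~\ref{thm:de}. Section~\ref{sec:distinct} gives the protocol for strings with distinct substrings, and Section~\ref{sec:codes} proves Theorems~\ref{thm:code1} and~\ref{thm:code2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Logarithms are to base 2, and $\circ$ is concatenation. We write $x[i,j]$ and $x[i,j)$ for substrings with and without position $j$. A \emph{window} of a string is an interval of its positions, together with the bits found there. By padding, we may assume that $n$ exceeds any absolute constant. Fractional bounds on a number of errors are rounded down.

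\subsection{Block edit errors}

\begin{definition}
Strings $x$ and $y$ are \emph{$(s,t)$-close} if there is a list of at most $s$ strings, called \emph{pieces}, each with a chosen occurrence in $x$ and in $y$, such that in each of $x$ and $y$ the chosen occurrences are disjoint and cover all but at most $t$ positions. A window of either string is \emph{intact} if it lies inside one chosen occurrence, and \emph{broken} otherwise.
\end{definition}

An intact window has a \emph{copy} in the other string, at the same place in the same piece. Disjoint intact windows have disjoint copies. The pieces appear only in the analysis.

\begin{lemma}\label{lem:close}
If a $(k,t)$ block edit adversary turns $x$ into $y$, then $x$ and $y$ are $(3k+1,t)$-close.
\end{lemma}

\begin{proof}
Start with $x$ as the only piece. An operation cuts the current string in at most three places, and then inserts at a cut, or deletes or moves the segment between two cuts. Split the pieces at the cuts and discard the deleted ones. This adds at most three pieces. At the end, every uncovered position of $x$ was deleted and every uncovered position of $y$ was inserted.
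\end{proof}

\begin{lemma}\label{lem:count}
Let $x$ and $y$ be $(s,t)$-close and let $1\le d\le b$. In either string, a family of windows of length $b$ whose starting positions are at least $d$ apart has at most $2s\lceil b/d\rceil+t/d$ broken members.
\end{lemma}

\begin{proof}
A broken window that meets a piece contains the first or last position of that piece. There are at most $2s$ such positions, and each lies in at most $\lceil b/d\rceil$ windows of the family. Any other broken window starts with $d$ uncovered positions, and these stretches are disjoint.
\end{proof}

\subsection{Error correcting codes}

\begin{theorem}[Reed--Solomon codes, see \cite{Roth}]\label{thm:rs}
Let $q$ be a prime power and $2e<N<q$. There is a linear code over $\F_q$ of length $N$ and dimension $N-2e$ that can be encoded, and decoded from $e$ errors, in deterministic time $\poly(q)$.
\end{theorem}

Hence, for $N<q$ and any $e$, a vector $v\in\F_q^N$ has a \emph{Hamming sketch for $e$ errors}: a list of $\min\{N,2e\}$ field elements from which $v$ can be computed, given any vector that differs from $v$ in at most $e$ places. This is the syndrome of $v$ if $2e<N$, and $v$ itself otherwise.

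\section{Document exchange protocol for arbitrary strings}\label{sec:de}

In Sections~\ref{sec:de} and~\ref{sec:distinct}, Alice's string $x\in\{0,1\}^n$ and Bob's string $y$ are $(s,t)$-close, where $s\ge1$ and $t\ge0$ are $O(n)$ and known to both. In this section we assume that $n$ is a power of two. To arrange this, both parties append the same run of zeros, which adds one piece.

Read a binary string $u$ as an integer, and let $h(u)=u\bmod p$ for a prime $p$. Two strings of the same length \emph{collide} if they are different but have the same value under $h$.

\begin{lemma}\label{lem:hash}
Alice can find in polynomial time a prime $p$ with $n<p\le\poly(n)$ for which no two substrings of $x$ collide.
\end{lemma}

\begin{proof}
There are at most $n^3$ pairs of different substrings of equal length. The difference of a pair is a nonzero integer of absolute value below $2^n$, so it has fewer than $n$ prime factors. Thus one of the first $n^4+n$ primes exceeds $n$ and divides none of the differences. These primes are $O(n^4\log n)$ by Chebyshev's bound, so Alice can try them all.
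\end{proof}

Fix this $p$. For a power of two $b\le n$, cut $x$ into $n/b$ \emph{blocks} of length $b$. Let $v_b\in\F_p^{n/b}$ list their hash values, and put $e_b=2s+t/b$. By Lemma~\ref{lem:count} with $d=b$, any family of disjoint windows of length $b$, in $x$ or in $y$, has at most $e_b$ broken members.

\begin{construction}[$\Guess(y,v_b)$]
Work on a fresh copy of $y$. A window of length $b$ \emph{survives} as long as none of its positions is marked as erased.
\begin{enumerate}
\item While there are two surviving windows that collide, mark all positions of both as erased.
\item Fill the $i$-th block of the output with any surviving window whose hash value is $v_b[i]$, or with zeros if there is none.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:guess}
The output of $\Guess(y,v_b)$ differs from $x$ in at most $5e_b$ blocks of length $b$.
\end{lemma}

\begin{proof}
Intact windows of $y$ are substrings of $x$, so no two of them collide. Hence each round of step 1 erases a broken window. Choose one such window from each round. The chosen windows are disjoint, because each still survived when its round began. So there are at most $e_b$ rounds, and they erase at most $2e_b$ windows.

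All but at most $e_b$ blocks of $x$ are intact, and the intact blocks have disjoint copies in $y$. An erased window meets at most two of these copies. Thus all but at most $e_b+4e_b$ blocks have a surviving copy. Each such block is filled correctly, since no surviving window collides with its copy.
\end{proof}

\begin{construction}[The protocol]\label{con:de}
Let $b_0$ be the power of two with $\frac12\log n<b_0\le\log n$. The levels are $b=n,n/2,\dots,b_0$.

\smallskip\noindent
Alice sends $p$ and, for every level $b$, a Hamming sketch of $v_b$ for $10e_b$ errors.

\smallskip\noindent
Bob sets $\tilde x=0^n$ and does the following at each level $b$, in decreasing order.
\begin{enumerate}
\item Hash the length-$b$ blocks of $\tilde x$, and correct the result to $v_b$ with the Hamming sketch.
\item If $b>b_0$, set $\tilde x=\Guess(y,v_b)$. If $b=b_0$, write each entry of $v_b$ with $b$ bits and output the concatenation.
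\end{enumerate}
\end{construction}

\begin{theorem}\label{thm:general}
Construction~\ref{con:de} is an explicit document exchange protocol for $(s,t)$-close strings, with sketch size $O\big(s\log n\log(2+\frac n{s\log n})+t\big)$.
\end{theorem}

\begin{proof}
We claim that when level $b$ begins, $\tilde x$ differs from $x$ in at most $10e_b$ blocks of length $b$. This is clear for $b=n$, where there is one block. If it holds at level $b>b_0$, then Bob recovers $v_b$. By Lemma~\ref{lem:guess} the new $\tilde x$ has at most $5e_b$ wrong blocks of length $b$, hence at most $10e_b\le10e_{b/2}$ wrong blocks of length $b/2$. The claim follows, and so Bob recovers $v_{b_0}$. Since $2^{b_0}\le n<p$, a block of length $b_0$ equals its hash value, and the output is $x$. Every step takes polynomial time.

Level $b$ uses at most $\min\{n/b,20e_b\}\le40\min\{n/b,s\}+20t/b$ field elements, each of $O(\log n)$ bits. The terms $t/b$ sum to $O(t/\log n)$. The terms $\min\{n/b,s\}$ with $n/b\le s$ sum to at most $2s$. The remaining ones equal $s$ and have $b_0\le b<n/s$, so there are $O(\log(2+\frac n{s\log n}))$ of them.
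\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:de}]
Apply Lemma~\ref{lem:close} and Theorem~\ref{thm:general} with $s=3k+1$. Writing $m=k\log n\le n/2$, the sketch has $O(m\log\frac nm+t)$ bits, and
\begin{equation}\label{eq:log}
m\log\frac nm=m\log\frac n{m+t}+m\log\Big(1+\frac tm\Big)\le m\log\frac n{m+t}+2t.
\end{equation}
This is the stated bound.
\end{proof}

\section{Document exchange protocol for $B$-distinct strings}\label{sec:distinct}

From now on $B$ is the least power of two with $B\ge2\log n$. As in \cite{CJLW18}, a string is \emph{$B$-distinct} if no string of length $B$ occurs in it twice.

\subsection{Anchors}

\begin{construction}[The anchors $A(z)$ of a string $z$]
Let $A_0=\{1,\dots,|z|-B+1\}$. For $j=1,\dots,\log B$, obtain $A_j$ from $A_{j-1}$ as follows.
\begin{enumerate}
\item \emph{Link} two consecutive elements of $A_{j-1}$ if their distance is less than $2^j$.
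\item Give each $i\in A_{j-1}$ the color $z[i,i+B)$, read as an integer. Then recolor all elements simultaneously, $\tau$ times, by this rule. Let $r\ge0$ be the lowest bit position at which the color of $i$ differs from the color of the element linked to $i$ on the right, with $r=0$ if there is no such element or position. The new color of $i$ is $2r$ plus bit $r$ of its old color.
\item Keep the elements whose color is strictly smaller than that of every element linked to them.
\end{enumerate}
Output $A(z)=A_{\log B}$. One recoloring turns $w$-bit colors into colors below $2w$. We can therefore fix $\tau=O(\log^*n)$, depending only on $B$, so that all final colors are below $6$.
\end{construction}

\begin{lemma}\label{lem:anchors}
Let $\rho=(2\tau+22)B$. For every string $z$ the following hold.
\begin{enumerate}
\item[(a)] Any two anchors are at least $B$ apart.
\item[(b)] If $z$ is $B$-distinct, every element of $A_0$ is at distance less than $10B$ from an anchor.
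\item[(c)] For $\rho<i\le|z|-\rho$, the string $z[i-\rho,i+\rho]$ alone determines whether $i$ is an anchor.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We show by induction that the elements of $A_j$ are at least $2^j$ apart. This holds for $j=0$. By the hypothesis for $j-1$, two elements of $A_{j-1}$ at distance less than $2^j$ have no element between them. So they are linked, and at most one is kept.

(b) Linked elements start with different colors, and recoloring preserves this. Indeed, if $i$ and its right neighbor got the same new color, they would have the same $r$ and their old colors would agree in bit $r$, contrary to the choice of $r$ for $i$. Thus an element that is not kept is linked to one of smaller color. From any element of $A_{j-1}$, at most five such links lead to $A_j$. Over all $j$, the distance traveled is at most $5(2+4+\dots+B)<10B$.

(c) A recoloring looks one link to the right, and step 3 looks one link each way. So whether $i\in A_j$ is determined by the elements of $A_{j-1}$ within distance $(\tau+1)2^j$ of $i$, through their offsets from $i$ and their initial colors. These distances sum to less than $2(\tau+1)B$, and an initial color takes $B$ bits to read.
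\end{proof}

\subsection{The protocol}

Let $W(z)=\{z[i,i+22B): i\in A(z)\}$, where a substring is cut short if it reaches the end of $z$. We identify $W(z)$ with its indicator vector, indexed by all binary strings of length at most $22B$. We regard this as a vector over $\F_q$ with $q=2^{22B+1}=\poly(n)$.

\begin{construction}\label{con:distinct}
Let $e=O(s\log^*n+t/B)$ be the bound of Lemma~\ref{lem:diff} below.

\smallskip\noindent
Alice sends $x[1,21B]$ and a Hamming sketch of $W(x)$ for $e$ errors.

\smallskip\noindent
Bob corrects $W(y)$ to $W(x)$. He then extends the known prefix of $x$, initially $x[1,21B]$, by repeating the following step for as long as he can. Find $u\in W(x)$ and an occurrence of the first $B$ bits of $u$ in the known prefix, such that $u$ placed there reaches beyond the prefix. Write $u$ there.
\end{construction}

\subsection{Analysis}

\begin{lemma}\label{lem:diff}
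If $x$ and $y$ are $(s,t)$-close, then $|W(x)\,\triangle\,W(y)|=O(s\log^*n+t/B)$.
\end{lemma}

\begin{proof}
Consider the intervals $[i-\rho,i+\rho]$ for $i\in A(x)$. By Lemma~\ref{lem:anchors}(a), only $O(\rho/B)$ of them stick out of $x$. By Lemma~\ref{lem:count} with $d=B$, only $O(s\rho/B+t/B)$ of the rest are broken. Every other one has a copy in $y$. The center of that copy is an anchor by Lemma~\ref{lem:anchors}(c), and since $\rho\ge22B$ it contributes $x[i,i+22B)$ to $W(y)$. This bounds $|W(x)\setminus W(y)|$. We did not use $B$-distinctness, so the same argument bounds $|W(y)\setminus W(x)|$.
\end{proof}

\begin{theorem}\label{thm:distinct}
For $B$-distinct $x$, Construction~\ref{con:distinct} is an explicit document exchange protocol for $(s,t)$-close strings, with sketch size $O(s\log n\log^*n+t)$.
\end{theorem}

\begin{proof}
The sketch has $O(eB)$ bits, the algorithms take polynomial time, and Bob recovers $W(x)$ by Lemma~\ref{lem:diff}. The first $B$ bits of any $u\in W(x)$ occur only once in $x$, so everything Bob writes is correct.

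Suppose he knows $x[1,j]$, where $21B\le j<n$. Lemma~\ref{lem:anchors}(b), applied to position $j-11B$, gives an anchor $i$ with $j-21B<i<j-B$. The corresponding element of $W(x)$ has its first $B$ bits inside the known prefix and covers position $j+1$. So Bob does not stop until he knows all of $x$.
\end{proof}

\section{Binary codes from document exchange}\label{sec:codes}

\subsection{Encoding and decoding}

Let $\gamma$ generate the multiplicative group of $\F_{2^B}$, and let $\phi:\F_{2^B}\to\F_2$ be a nonzero $\F_2$-linear map. For $a\in\F_{2^B}$ define the \emph{mask} $g_a\in\{0,1\}^n$ by $g_a[i]=\phi(a\gamma^i)$. The field has size $\poly(n)$, so it can be searched exhaustively.

\begin{lemma}\label{lem:mask}
For every $\msg\in\{0,1\}^n$ there is an $a$ such that $\msg\oplus g_a$ is $B$-distinct.
\end{lemma}

\begin{proof}
Let $\Phi(u)=(\phi(u),\phi(u\gamma),\dots,\phi(u\gamma^{B-1}))$. For $u\ne0$ the elements $u,u\gamma,\dots,u\gamma^{B-1}$ form a basis over $\F_2$, so $\Phi(u)\ne0$. Thus $\Phi$ is a linear bijection. The length-$B$ windows of $\msg\oplus g_a$ at positions $i<j$ are equal exactly when
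\[
\Phi\big(a(\gamma^i-\gamma^j)\big)=\msg[i,i+B)\oplus\msg[j,j+B).
\]
As $\gamma^i\ne\gamma^j$, this holds for only one $a$. There are fewer than $n^2\le2^B$ pairs $i<j$.
\end{proof}

Fix the protocol of either Theorem~\ref{thm:general} or Theorem~\ref{thm:distinct}, and set
\[
s=3k+1,\qquad \ell=2B+3,\qquad f=6s+\lceil t/B\rceil,\qquad t'=2t+(2s+f)\ell=O(k\log n+t).
\]
A \emph{packet} of a string is a window of length $\ell$ that begins with the header $1\,0^{B+1}\,1$. The next $B/2$ bits are its \emph{index}, and the last $B/2$ bits are its \emph{value}.

\begin{algo}[Encoding $\msg\in\{0,1\}^n$]\leavevmode
\begin{enumerate}
\item Find $a$ such that $x=\msg\oplus g_a$ is $B$-distinct.
\item Let $\sk$ consist of $a$ and the sketch of $x$ for $(s,t')$-close strings, padded to a length that depends only on $n,k,t$.
\item Encode $\sk$ as $(u_1,\dots,u_M)$ with a Reed--Solomon code over $\F_{2^{B/2}}$ that corrects $2f$ errors. Here $M=\lceil2|\sk|/B\rceil+4f$.
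\item Output $c=x\circ P_1\circ\dots\circ P_M$, where $P_i$ is the packet with index $i$ and value $u_i$.
\end{enumerate}
\end{algo}

With either protocol $|\sk|=O(n\log^*n)$, and $f=O(n/\log n)$. So $M<n\le2^{B/2}$ for large $n$, as steps 3 and 4 require.

\begin{algo}[Decoding the received word $c'$]\leavevmode
\begin{enumerate}
\item For each $i\le M$, guess that $u_i$ is the value of any packet of $c'$ with index $i$, or $0$ if there is none. Decode these guesses to obtain $\sk$.
\item Delete every position of $c'$ that lies in a packet of $c'$, and call the remaining string $y$.
\item Recover $x$ from $y$ and the sketch, and output $x\oplus g_a$.
\end{enumerate}
\end{algo}

\subsection{Analysis}

By Lemma~\ref{lem:close}, $c$ and $c'$ are $(s,t)$-close. Fix their pieces. We use two facts about packets.

First, $x$ has no run of $B+1$ zeros, since such a run contains $0^B$ twice. The $B$ bits after a header are too few to hold such a run, and headers begin and end with $1$. Hence $x$ contains no packet, and the packets of $c$ are exactly $P_1,\dots,P_M$.

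Second, a packet begins with a $1$ followed by $B+1$ zeros, so in any string two packets start more than $B$ apart. By Lemma~\ref{lem:count} with $d=B$ and $b=\ell\le3B$, each of $c$ and $c'$ has at most $f$ broken packets.

\begin{lemma}\label{lem:sk}
The decoder recovers $\sk$.
\end{lemma}

\begin{proof}
Every intact packet of $c'$ is a copy of some $P_i$. So the guess for $u_i$ can be wrong only if $P_i$ is broken or some broken packet of $c'$ has index $i$. This happens for at most $2f$ indices.
\end{proof}

\begin{lemma}\label{lem:y}
The strings $x$ and $y$ are $(s,t')$-close.
\end{lemma}

\begin{proof}
From each piece take the part that lies in the prefix $x$ of $c$, and trim $\ell$ bits from both ends of that part, discarding it if nothing is left. A packet of $c'$ that met a trimmed piece would lie within the untrimmed part, and so would be a substring of $x$, which is impossible. Hence the trimmed pieces occur disjointly in $y$ as well as in $x$. Their total length is at least $n-t-2s\ell$.

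It remains to bound $|y|$. We have $|c'|\le n+M\ell+t$. At least $M-f$ of the $P_i$ are intact, and their disjoint copies in $c'$ are deleted. So $|y|\le n+t+f\ell$, and each of $x$ and $y$ has at most $2t+(2s+f)\ell=t'$ uncovered positions.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:code1} and~\ref{thm:code2}]
Both algorithms take polynomial time, and by Lemmas~\ref{lem:sk} and~\ref{lem:y} the decoder outputs $\msg$. The redundancy is $M\ell=O(|\sk|+k\log n+t)$. With the protocol of Theorem~\ref{thm:general}, this is $O(k\log n\log\frac n{k\log n}+t)$, which gives Theorem~\ref{thm:code1} by \eqref{eq:log}. With the protocol of Theorem~\ref{thm:distinct}, it is $O(k\log n\log^*n+t)$, which gives Theorem~\ref{thm:code2}.
\end{proof}

\end{document}
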